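\documentclass[10pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{assumption}{Assumption}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}

\title{A coupling proof of the branching diffusion representation\\ for semi-linear elliptic PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
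Agarwal and Claisse showed that the expectation of a product over a marked branching diffusion is a continuously differentiable viscosity solution of a semi-linear Dirichlet problem. We give a short, self-contained proof of their theorem, including the automatic differentiation formula on which it rests, with the same weights. No existence or regularity theory for linear PDEs is used. Instead, one coupling and the inequality $e^x\geq 1+x$ give both the differentiability and the formula for the gradient. The argument also covers Lipschitz domains and continuous boundary data.
\end{abstract}

\section{Introduction}

Let $\cO\subset\R^d$ be a bounded domain, $\cL$ the generator of a diffusion and $\beta>0$. This paper concerns the semi-linear partial differential equation (PDE)
\begin{equation}\label{eq:pde}
\cL u+\beta\bigl(f(\cdot,u,Du)-u\bigr)=0~~\text{in }\cO,\qquad u=h~~\text{on }\del\cO,
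\end{equation}
where $f$ is a polynomial, or an entire power series, in $(u,Du)$.

The use of branching diffusions to solve such equations goes back to Skorokhod~\cite{skorokhod}, Watanabe~\cite{watanabe} and McKean~\cite{mckean}. For parabolic problems, Henry-Labord\`ere \textit{et al.}~\cite{hltt,hlottw} allowed signed coefficients and then gradient terms. A gradient is encoded by a marked particle carrying a weight of Bismut--Elworthy--Li type~\cite{bismut,el}. Agarwal and Claisse~\cite{ac} treated the Dirichlet problem~\eqref{eq:pde}. Their main result, Theorem~4.1, states that the expected product over the tree is a $\cC^1$ viscosity solution, and their Theorem~3.1 is its counterpart without gradient terms.\footnote{Statement numbers refer to the arXiv version of~\cite{ac}.} Penent and Privault~\cite{pp} carried this scheme over to the fractional Laplacian on a ball, using gradient bounds for the Green and Poisson kernels.

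The difficult part of the theorem is the differentiation of an expectation that involves an exit time. In~\cite{ac} this is first isolated as an assumption and then proved for elliptic diffusions, by the martingale method of Thalmaier~\cite{thalmaier} in the form given by Delarue~\cite{delarue} and Gobet~\cite{gobet}. That proof applies It\^o's formula to the gradient of the solution of a linear PDE, which must therefore be known beforehand to have three derivatives. It relies on the Green function of the parabolic Dirichlet problem and bounds on its derivatives, on higher interior regularity for parabolic and elliptic equations, and on $\cC^{1,\alpha}$ regularity up to the boundary. The interior and boundary terms require separate arguments, and the key moment estimate is referred to~\cite{delarue}.

Our purpose is to remove all of these ingredients. We steer the diffusion started at $y$ onto the diffusion started at $x$ before either leaves $\cO$. Outside an event of probability $O(|y-x|^2)$, the two paths then have the same exit time and exit position. The price is a Girsanov density, and the weight of~\cite{ac} is its linear part. Since $e^x\geq1+x$, a lower bound comes without any exponential moment estimate, and the upper bound follows by symmetry. The error is locally uniform in $x$, so $\cC^1$ regularity is a conclusion of the argument and is not needed in advance.

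Several of the ideas are borrowed. Coupling by change of measure is due to Arnaudon \textit{et al.}~\cite{atw}. Wang extended it to multiplicative noise by means of a singular drift~\cite{wang11}, and used it to obtain a derivative formula for additive noise on $\R^d$~\cite[Theorem~3.1]{wang10}. These two works are the closest to ours in method. Local Bismut formulas for killed diffusions appear in~\cite{thalmaier,tw} and, recently, in Wang and Zhao~\cite{wz}. Our Lemma~\ref{lem:clock} adapts the time-change estimate of Thalmaier and Wang~\cite{tw} and Delarue~\cite{delarue}. Conditioning on the first branching is the argument of~\cite{hlottw,ac}, which we only condense by giving the root a mark, as in~\cite{pp}. Our contribution is the localized one-sided argument of Lemma~\ref{lem:coupling}, which takes the place of the PDE theory.

Section~\ref{sec:problem} fixes the setting. Sections~\ref{sec:linear} and~\ref{sec:rep} prove Theorems~3.1 and~4.1 of~\cite{ac} under their original hypotheses. Section~\ref{sec:auto} contains the coupling, from which the automatic differentiation formula is deduced in Appendix~\ref{app}.

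\subsection{Notations}
Vectors, including gradients of scalar functions, are columns. We write $\delta(x)$ for the distance from $x$ to $\del\cO$ and $\|\cdot\|_q$ for the norm of $L^q(\P)$. The space $\cC^{1,\alpha}(\bar\cO)$, $0<\alpha<1$, consists of the functions whose first derivatives are $\alpha$-H\"older continuous on $\bar\cO$. For a Brownian motion $W=(W^1,\dots,W^d)$, with its augmented filtration, we put $W^0_t:=t$. Stochastic integrals that depend on a parameter are taken in jointly measurable versions~\cite{sy}.

We use only textbook stochastic calculus (see, \textit{e.g.},~\cite{ry}), including the following standard consequence of the Burkholder--Davis--Gundy (BDG) and Gronwall inequalities. Suppose that $dJ_t=\sum_{j=0}^dB^j_t\,dW^j_t$, that $J_0$ is deterministic, and that $|B^j_t|\leq K(|J_t|+\Lambda)$ on $[0,T]$ for a constant $K$ and a random variable $\Lambda\geq0$. Then, for $q\geq2$,
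\begin{equation}\label{eq:gronwall}
\Bigl\|\sup_{t\leq T}|J_t|\Bigr\|_q\leq C(d,q,K,T)\bigl(|J_0|+\|\Lambda\|_q\bigr).
\end{equation}

\section{Problem Definition}\label{sec:problem}

\subsection{The Semi-Linear Elliptic PDE}

Fix $m\geq0$, a set $L\subset\N^{m+1}$ and functions $c_l:\bar\cO\to\R$, $b_i:\bar\cO\to\R^d$. The non-linearity is
\[
f(x,y,z):=\Phi\bigl(x,y,b_1(x)\cdot z,\dots,b_m(x)\cdot z\bigr),\qquad
\Phi(x,y_0,\dots,y_m):=\sum_{l\in L}c_l(x)\prod_{i=0}^my_i^{l_i}.
\]
The generator is $\cL:=\mu\cdot D+\frac12\operatorname{tr}(\sigma\sigma^\top D^2)$, where $\sigma$ is a $d\times d$ matrix with columns $\sigma_1,\dots,\sigma_d$. We set $\sigma_0:=\mu$.

\begin{assumption}\label{ass:data}
\emph{(i)} We have $b_i,c_l\in\cC(\bar\cO)$, $h\in\cC(\del\cO)$ and $\Phi\in\cC(\bar\cO\times\R^{m+1})$.\\
\emph{(ii)} Both $\mu$ and $\sigma$ are Lipschitz on $\bar\cO$.
\end{assumption}

A \emph{viscosity solution} of~\eqref{eq:pde} is a function $u\in\cC(\bar\cO)$, equal to $h$ on $\del\cO$, with the following property. If $\varphi\in\cC^2(\cO)$ and $u-\varphi$ has a local maximum (resp.\ minimum) equal to $0$ at $x\in\cO$, then $\cL\varphi+\beta(f(\cdot,\varphi,D\varphi)-\varphi)$ is non-negative (resp.\ non-positive) at $x$.

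We extend $\mu$ and $\sigma$ to bounded Lipschitz functions on $\R^d$ and define
\begin{equation}\label{eq:sde}
X^x_t=x+\sum_{j=0}^d\int_0^t\sigma_j(X^x_r)\,dW^j_r,\qquad \eta^x:=\inf\{t\geq0:X^x_t\notin\cO\}.
\end{equation}
For $x\in\bar\cO$ and a bounded Borel function $g$ on $\cO$, let
\[
Hh(x):=\E\bigl[e^{-\beta\eta^x}h(X^x_{\eta^x})\bigr],\qquad
Rg(x):=\E\Bigl[\int_0^{\eta^x}e^{-\beta s}g(X^x_s)\,ds\Bigr].
\]
Terms containing $e^{-\beta\eta^x}$ are zero when $\eta^x=\infty$.

\subsection{The Marked Branching Diffusion}

Let $\rho$ be a probability density on $\R_+$, with tail $\bar F(t):=\int_t^\infty\rho$, and let $(p_l)_{l\in L}$ be a probability on $L$. Let $\cW_{\del\cO}(x,W)$ and $\cW_\cO(s,x,W)$ be measurable $\R^d$-valued weights, which matter only when $m\geq1$. Omitting $(x,W)$ from the notation, we put
\[
w_0^\del=w_0(s):=1,\qquad w_i^\del:=b_i(x)\cdot\cW_{\del\cO}(x,W),\qquad w_i(s):=b_i(x)\cdot\cW_\cO(s,x,W)\quad(1\leq i\leq m).
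\]

Every particle has a mark in $\{0,\dots,m\}$. It also has its own independent copy of a triple $(\tau,I,W)$ of independent variables, where $\tau$ has density $\rho$, $I$ has law $(p_l)$ and $W$ is a Brownian motion. A particle of mark $i$ born at $x\in\cO$ follows~\eqref{eq:sde} until age $\tau\wedge\eta^x$.
\begin{itemize}
\item If $\eta^x\leq\tau$, it has no children, and its factor is
$\displaystyle\frac{e^{-\beta\eta^x}h(X^x_{\eta^x})}{\bar F(\eta^x)}\,w_i^\del$.
\item If $\tau<\eta^x$, it leaves at $X^x_\tau$ exactly $I_j$ children of mark $j$, for $j=0,\dots,m$, and its factor is
$\displaystyle\frac{\beta e^{-\beta\tau}c_I(X^x_\tau)}{p_I\,\rho(\tau)}\,w_i(\tau)$.
\end{itemize}

\begin{assumption}\label{ass:tree}
The density $\rho$ and all the $p_l$ are positive. For every starting point, the tree is almost surely finite.
\end{assumption}

Assumptions~\ref{ass:data} and~\ref{ass:tree} follow from the standing assumptions of~\cite{ac} and are in force from now on. We denote by $\psi^x_i$ the product of all the factors in the tree whose root is born at $x$ with mark $i$, and we set $\psi_0^x:=h(x)$ for $x\in\del\cO$. In the notation of~\cite{ac}, $\psi_0^x$ is $\psi^x$, and $\psi^x_i$ is $\psi^x\,b_i(x)\cdot\cW(T_\emptyset,x,W)$ for $i\geq1$.

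\section{Semi-Linear PDEs without Gradient Non-Linearity}\label{sec:linear}

We begin with two lemmas that hold for every $m$.

\begin{lemma}\label{lem:branch}
Suppose that $\psi^x_i$ is integrable for all $x\in\cO$ and $0\leq i\leq m$. Put $v_i(x):=\E[\psi^x_i]$ and $g:=\Phi(\cdot,v_0,\dots,v_m)$. Then
\begin{equation}\label{eq:branch}
v_i(x)=\E\Bigl[e^{-\beta\eta^x}h(X^x_{\eta^x})\,w_i^\del+\int_0^{\eta^x}\beta e^{-\beta s}g(X^x_s)\,w_i(s)\,ds\Bigr].
\end{equation}
\end{lemma}

\begin{proof}
Let $(\tau,I,W)$ be the triple of the root. By Fubini's theorem, we may integrate over the descendants, then over $I$, and then over $\tau$. Given $(\tau,I,W)$ with $\tau<\eta^x$, the subtrees of the children are independent, and the product over a subtree with root of mark $j$ has mean $v_j(X^x_\tau)$. The first integration therefore replaces the factors of the descendants by $\prod_jv_j(X^x_\tau)^{I_j}$. The second cancels $p_I$ and produces $g(X^x_\tau)$. The third cancels $\rho(\tau)$ on $\{\tau<\eta^x\}$ and $\bar F(\eta^x)$ on $\{\tau\geq\eta^x\}$.
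\end{proof}

\begin{lemma}\label{lem:visc}
Let $g$ be bounded and continuous on $\cO$, and let $u=Hh+\beta Rg$. If $\varphi\in\cC^2(\cO)$ and $u-\varphi$ has a local maximum (resp.\ minimum) equal to $0$ at $x\in\cO$, then $\chi:=\cL\varphi+\beta(g-\varphi)$ is non-negative (resp.\ non-positive) at $x$.
\end{lemma}

\begin{proof}
By symmetry we consider a maximum. If $\chi(x)<0$, choose a closed ball in $\cO$, centred at $x$, on which $\chi<0$ and $u\leq\varphi$. Let $S>0$ be the minimum of $1$ and the exit time of $X^x$ from this ball. The strong Markov property gives
\[
u(x)=\E\Bigl[e^{-\beta S}u(X^x_S)+\int_0^S\beta e^{-\beta s}g(X^x_s)\,ds\Bigr].
\]
Combining this with It\^o's formula for $e^{-\beta t}\varphi(X^x_t)$, we reach the contradiction
\[
0\leq\E\bigl[e^{-\beta S}(\varphi-u)(X^x_S)\bigr]=\E\Bigl[\int_0^Se^{-\beta s}\chi(X^x_s)\,ds\Bigr]<0.\qedhere
\]
\end{proof}

The next statement is Theorem~3.1 of~\cite{ac}, where $\rho(t)=\beta e^{-\beta t}$.

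\begin{theorem}\label{thm:linear}
Let $m=0$. If $u(x):=\E[\psi_0^x]$ defines a continuous function on $\bar\cO$, then $u$ is a viscosity solution of~\eqref{eq:pde}.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:branch}, $u=Hh+\beta Rg$ with $g=f(\cdot,u)$, which is bounded and continuous. Now apply Lemma~\ref{lem:visc}.
\end{proof}

\section{Semi-Linear PDEs with Gradient Non-Linearity}

\subsection{Probabilistic Representation}\label{sec:rep}

The following is Assumption~4.1 of~\cite{ac}. We verify it for elliptic diffusions in Section~\ref{sec:auto}.

\begin{assumption}\label{ass:diff}
The weights $\cW_{\del\cO}(x,W)$ and $\cW_\cO(s,x,W)$ depend on $W$ only up to the times $\eta^x$ and $s$ respectively. For every bounded Borel $g$, the functions $Hh$ and $Rg$ lie in $\cC^1(\cO)\cap\cC(\bar\cO)$, and
\begin{equation}\label{eq:auto}
\begin{aligned}
D(Hh)(x)&=\E\bigl[e^{-\beta\eta^x}h(X^x_{\eta^x})\,\cW_{\del\cO}(x,W)\bigr],\\
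D(Rg)(x)&=\E\Bigl[\int_0^{\eta^x}e^{-\beta s}g(X^x_s)\,\cW_\cO(s,x,W)\,ds\Bigr].
\end{aligned}
\end{equation}
\end{assumption}

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass:diff} hold, and suppose that
\begin{equation}\label{eq:L1}
\sup_{x\in\cO}\E|\psi^x_i|<\infty,\qquad i=0,\dots,m.
\end{equation}
Then $u(x):=\E[\psi_0^x]$ is a viscosity solution of~\eqref{eq:pde} of class $\cC^1(\cO)\cap\cC(\bar\cO)$.
\end{theorem}

\begin{proof}
The functions $v_i$ of Lemma~\ref{lem:branch} are bounded, hence so is $g$. For $i=0$, identity~\eqref{eq:branch} says that $u=Hh+\beta Rg$, so $u\in\cC^1(\cO)\cap\cC(\bar\cO)$. For $i\geq1$, in view of~\eqref{eq:auto}, it says that $v_i=b_i\cdot Du$. Thus $g=f(\cdot,u,Du)$, which is continuous on $\cO$. Lemma~\ref{lem:visc} now gives the result, since $D\varphi=Du$ at a local extremum of $u-\varphi$.
\end{proof}

\subsection{Automatic Differentiation Formula by Coupling}\label{sec:auto}

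\begin{assumption}\label{ass:explicit}
\emph{(i)} For some $\lambda>0$, we have $\sigma\sigma^\top\geq\lambda I_d$ on $\bar\cO$.\\
\emph{(ii)} Every point of $\del\cO$ is the vertex of an open circular cone, of fixed aperture and height, that is disjoint from $\cO$.\\
\emph{(iii)} For some $\alpha\in(0,1)$, we have $\mu,\sigma\in\cC^{1,\alpha}(\bar\cO)$.
\end{assumption}

Every bounded Lipschitz domain satisfies~(ii). Hence this is weaker than Assumption~4.2 of~\cite{ac}, which asks for (i), (iii), a $\cC^2$ boundary and $h\in\cC^{1,\alpha}(\bar\cO)$.

Fix $T>0$. Below, $C$ denotes constants that depend only on $\cO,\mu,\sigma,\alpha,T$ and the moment exponent in use. Given $x\in\cO$ and $s\in(0,T]$, write $X:=X^x$ and
\[
\theta_t:=\frac1{\delta(X_t)^2(s-t)},\qquad A_t:=\int_0^t\theta_r\,dr,\qquad t<\eta^x\wedge s.
\]
Let $\zeta$ be the time at which $A$ reaches $1$, or $\eta^x\wedge s$ if there is no such time. For any process $J$, put $J^*:=\sup_{t<\zeta}|J_t|$.

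\begin{lemma}\label{lem:clock}
Under Assumption~\ref{ass:explicit}~(ii), we have $\|\theta^*\|_q\leq C\theta_0$ for every $q\geq1$. Moreover, $\zeta<\eta^x\wedge s$ and $A_\zeta=1$ almost surely.
\end{lemma}

\begin{proof}
Let $p:=q+1$. For $y\in\cO$ and $0\leq t<s$, define\footnote{Integrals of this kind are familiar smooth substitutes for a power of the distance; see, \textit{e.g.},~\cite{dfm}.}
\[
V(t,y):=(s-t)^{-p}\int_{\R^d\setminus\cO}|y-z|^{-d-2p}\,dz.
\]
The set $\R^d\setminus\cO$ lies at distance $\delta(y)$ from $y$. By the cone condition at a nearest boundary point, its part within distance $2\delta(y)$ of $y$ has volume at least $\delta(y)^d/C$. The integral is therefore comparable to $\delta(y)^{-2p}$, that is,
\[
C^{-1}\theta_t^p\leq V(t,X_t)\leq C\theta_t^p.
\]
Differentiating under the integral sign gives $|DV|\leq CV/\delta$ and $|D^2V|\leq CV/\delta^2$. As $\delta$ and $s-t$ are bounded, there is a constant $K$, independent of $x$ and $s$, such that
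\[
(\del_t+\cL)V\leq C\Bigl(\frac1{s-t}+\frac1{\delta^2}\Bigr)V\leq\frac{KV}{\delta^2(s-t)}.
\]
For $r>\theta_0$, let $S:=\zeta\wedge\inf\{t:\theta_t\geq r\}$. Since $\theta_t\to\infty$ as $t\uparrow\eta^x\wedge s$, we have $S<\eta^x\wedge s$, and $(t,X_t)$ stays in a fixed compact subset of $[0,s)\times\cO$ up to time $S$. It\^o's formula yields $\E[e^{-KA_S}V(S,X_S)]\leq V(0,x)$. Now $A_S\leq1$, and $\theta_S=r$ on $\{\theta^*>r\}$. Hence $\P(\theta^*>r)\leq C(\theta_0/r)^{q+1}$, which gives the moment bound. In particular $\theta^*$ is almost surely finite, and this forces $\zeta<\eta^x\wedge s$ and $A_\zeta=1$.
\end{proof}

For a progressive process $\gamma$, we have $\int_0^\zeta\theta_t^2|\gamma_t|^2dt\leq\theta^*(\gamma^*)^2$ because $A_\zeta=1$. The BDG and Cauchy--Schwarz inequalities then give
\begin{equation}\label{eq:bdg}
\Bigl\|\int_0^\zeta\theta_t\,\gamma_t\cdot dW_t\Bigr\|_q\leq C\sqrt{\theta_0}\,\|\gamma^*\|_{2q},\qquad q\geq1.
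\end{equation}
Under Assumption~\ref{ass:explicit}, let $Y$ be the matrix-valued solution on $[0,\zeta]$ of $dY_t=\sum_{j=0}^dD\sigma_j(X_t)Y_t\,dW^j_t$ with $Y_0=I_d$, and set
\[
M^x_s:=\int_0^\zeta\theta_t\bigl(\sigma^{-1}(X_t)Y_t\bigr)^\top dW_t.
\]
By~\eqref{eq:gronwall} and~\eqref{eq:bdg}, this random vector is centred and
\begin{equation}\label{eq:moment}
\|M^x_s\|_q\leq\frac{C}{\delta(x)\sqrt s},\qquad q\geq1.
\end{equation}

We differentiate functionals that ignore the beginning of the path. Let $\cA_s$ be the class of Borel maps $G:\cC(\R_+,\R^d)\to[-1,1]$ such that $G(\omega)=G(\omega')$ whenever, for some $t<s$, the paths $\omega$ and $\omega'$ stay in $\cO$ on $[0,t]$ and coincide on $[t,\infty)$.

\begin{lemma}\label{lem:coupling}
Let $s\in(0,T]$, $G\in\cA_s$ and $x,y\in\cO$. Put $\xi:=y-x$ and $\eps:=|\xi|/(\delta(x)\sqrt s)$. Under Assumption~\ref{ass:explicit}~(i)--(ii),
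\begin{equation}\label{eq:order0}
\bigl|\E[G(X^y)]-\E[G(X^x)]\bigr|\leq C\eps.
\end{equation}
If (iii) holds as well, then
\begin{equation}\label{eq:order1}
\bigl|\E[G(X^y)]-\E[G(X^x)]-\xi\cdot\E[G(X^x)M^x_s]\bigr|\leq C\eps^{1+\alpha}.
\end{equation}
\end{lemma}

\begin{proof}
Note that $\eps=|\xi|\sqrt{\theta_0}$. We may assume that $\eps\leq1$, since otherwise the claims follow from $|G|\leq1$ and~\eqref{eq:moment}. It is enough to bound the two differences \emph{from below}, for $0\leq G\leq1$. Indeed, both are linear in $G$ and vanish for constant $G$, so we can then apply the lower bounds to $(1+G)/2$ and $(1-G)/2$.

\medskip\noindent\textsl{First step: the coupling.}
Redefine $\theta_t:=0$ for $t\geq\zeta$ and let $k_t:=1-A_{t\wedge\zeta}$. This process decreases from $1$ and first vanishes at time $\zeta$. Consider the equation
\[
Z_t=\xi+\sum_{j=0}^d\int_0^{t}\ind_{r<\zeta}\,\frac{\sigma_j(X_r+k_rZ_r)-\sigma_j(X_r)}{k_r}\,dW^j_r.
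\]
As functions of $Z$, its coefficients vanish at $0$ and have the same Lipschitz bounds as the $\sigma_j$. So it has a unique solution, and $\|Z^*\|_q\leq C|\xi|$ by~\eqref{eq:gronwall}. The process $X':=X+kZ$ starts at $y$ and equals $X$ from time $\zeta$ on. By the product rule,
\begin{equation}\label{eq:coupled}
dX'_t=\mu(X'_t)\,dt+\sigma(X'_t)\,dW_t-\theta_tZ_t\,dt.
\end{equation}
Let $\kappa:=\inf\{t\geq0:T\theta_t|Z_t|^2\geq1\}$, with $\inf\emptyset=\infty$. For $t<\kappa\wedge\zeta$ we have $|Z_t|<\delta(X_t)$, so the segment $[X_t,X'_t]$ lies in $\cO$. Also $X'_\zeta=X_\zeta\in\cO$. Consequently $G(X')=G(X)$ on $\{\kappa=\infty\}$. By Markov's inequality, the Cauchy--Schwarz inequality and Lemma~\ref{lem:clock},
\begin{equation}\label{eq:bad}
\P(\kappa<\infty)\leq T\,\E\bigl[\theta^*(Z^*)^2\bigr]\leq C\eps^2.
\end{equation}

\medskip\noindent\textsl{Second step: the change of measure.}
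Define
\[
a_t:=\theta_t\,\sigma^{-1}(X'_t)Z_t\,\ind_{t<\kappa\wedge\zeta},\qquad N:=\int_0^Ta_t\cdot dW_t,\qquad Q:=\int_0^T|a_t|^2dt.
\]
By~\eqref{eq:bdg}, $\E[Q]=\E[N^2]\leq C\eps^2$. The definition of $\kappa$ gives $|a_t|^2\leq\theta_t/(\lambda T)$, so $Q\leq1/(\lambda T)$ and Girsanov's theorem applies: $\tilde W:=W-\int_0^\cdot a_t\,dt$ is a Brownian motion under the equivalent probability $e^{N-Q/2}\,\P$. Under that probability, the solution $\tilde X$ of~\eqref{eq:sde} started at $y$ and driven by $\tilde W$ has the law that $X^y$ has under $\P$.

By~\eqref{eq:coupled}, $X'$ solves the same equation as $\tilde X$ up to time $\kappa$. Pathwise uniqueness gives $\tilde X=X'$, and thus $G(\tilde X)=G(X)$, on $\{\kappa=\infty\}$. Using $G\geq0$ and $e^x\geq1+x$, we obtain
\begin{equation}\label{eq:lower}
\begin{aligned}
\E[G(X^y)]=\E\bigl[e^{N-Q/2}G(\tilde X)\bigr]&\geq\E\bigl[(1+N-Q/2)\,G(X)\,\ind_{\kappa=\infty}\bigr]\\
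&\geq\E\bigl[(1+N)\,G(X)\bigr]-C\eps^2.
\end{aligned}
\end{equation}
The last line uses $\E[(1+|N|)\ind_{\kappa<\infty}]\leq C\eps^2$, which follows from~\eqref{eq:bad} and the Cauchy--Schwarz inequality. Since $\E|N|\leq C\eps$, this proves~\eqref{eq:order0}.

\medskip\noindent\textsl{Third step: the linear part.}
Assume (iii). In view of~\eqref{eq:lower}, it remains to show that
\[
\E|N-\xi\cdot M^x_s|\leq C\eps^{1+\alpha}.
\]
Both $N$ and $\xi\cdot M^x_s$ have $L^2$ norm at most $C\eps$, so the event $\{\kappa<\infty\}$ again contributes at most $C\eps^2$. On $\{\kappa=\infty\}$,
\[
N-\xi\cdot M^x_s=\int_0^\zeta\theta_t\,\gamma_t\cdot dW_t,\qquad
\gamma_t:=\bigl(\sigma^{-1}(X'_t)Z_t-\sigma^{-1}(X_t)Y_t\xi\bigr)\ind_{t<\kappa\wedge\zeta}.
\]
For $t<\kappa\wedge\zeta$, Taylor's formula on the segment $[X_t,X'_t]$ shows that the $j$th coefficient in the equation for $Z$ differs from $D\sigma_j(X_t)Z_t$ by at most $C|Z_t|^{1+\alpha}$. Hence~\eqref{eq:gronwall} applies to $J_t:=(Z-Y\xi)_{t\wedge\kappa\wedge\zeta}$, with $J_0=0$ and $\Lambda=(Z^*)^{1+\alpha}$, and gives $\|J^*\|_2\leq C|\xi|^{1+\alpha}$.

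Next, $\sigma^{-1}$ is bounded and Lipschitz on $\bar\cO$, and $|Z_t|\leq\operatorname{diam}(\cO)$ before $\kappa\wedge\zeta$. Therefore $|\gamma_t|\leq C(|Z_t|^{1+\alpha}+|J_t|)$, and $\|\gamma^*\|_2\leq C|\xi|^{1+\alpha}$. By~\eqref{eq:bdg}, the event $\{\kappa=\infty\}$ contributes at most $C\sqrt{\theta_0}\,|\xi|^{1+\alpha}=C\eps|\xi|^\alpha$. This suffices, because $|\xi|\leq\operatorname{diam}(\cO)\sqrt T\,\eps$.
\end{proof}

\begin{proposition}\label{prop:auto}
Under Assumption~\ref{ass:explicit}~(i)--(ii), the functions $Hh$ and $Rg$ are continuous on $\bar\cO$ for every bounded Borel $g$. If (iii) holds as well, then Assumption~\ref{ass:diff} is satisfied by
\begin{equation}\label{eq:weights}
\cW_{\del\cO}(x,W):=M^x_T,\qquad\cW_\cO(s,x,W):=M^x_{s\wedge T}.
\end{equation}
\end{proposition}

This follows by integrating Lemma~\ref{lem:coupling} in $s$ and applying the classical cone argument at the boundary; Appendix~\ref{app} gives the details. Up to transposition, the weights~\eqref{eq:weights} are exactly those of~\cite[Proposition~4.2]{ac}. We arrive at the explicit form of the representation.

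\begin{theorem}\label{thm:explicit}
Suppose that Assumption~\ref{ass:explicit} holds and that~\eqref{eq:L1} is satisfied with the weights~\eqref{eq:weights}. Then $u(x):=\E[\psi^x_0]$ is a viscosity solution of~\eqref{eq:pde} of class $\cC^1(\cO)\cap\cC(\bar\cO)$. When $m=0$, conditions (i), (ii) and~\eqref{eq:L1} already imply that $u$ is a viscosity solution.
\end{theorem}

\begin{proof}
The first claim combines Proposition~\ref{prop:auto} and Theorem~\ref{thm:main}. For the second, Lemma~\ref{lem:branch} gives $u=Hh+\beta Rg$ with $g$ bounded. So $u$ is continuous by Proposition~\ref{prop:auto}, and Theorem~\ref{thm:linear} applies.
\end{proof}

\begin{remark}
The second claim contains~\cite[Proposition~3.2]{ac}. Also, \eqref{eq:moment} implies the moment estimate of~\cite[Proposition~4.2]{ac}, which has $\delta(x)^{2-1/q}$ in place of $\delta(x)$. In particular, for every $q$, the bound $\|b_i(x)\cdot M^x_s\|_q\leq C/\sqrt s$ holds as soon as $|b_i|/\delta$ is bounded, with $C$ now depending on $b_i$ too.
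\end{remark}

\section{Conclusions}

We have reproved the two representation theorems of Agarwal and Claisse, together with their general automatic differentiation formula and its moment bound, using stochastic calculus alone. A single estimate, Lemma~\ref{lem:coupling}, gives interior continuity, differentiability and both weights. Since the coupling ends before the boundary is reached, neither the boundary nor the boundary data need to be smooth. As in the original theorem, the integrability condition~\eqref{eq:L1} is a hypothesis. The separate criteria for it given in~\cite{ac} are not revisited here.

\appendix
\section{Proof of Proposition~\ref{prop:auto}}\label{app}

By linearity, we may assume that $|h|\leq1$ and $|g|\leq1$. We extend both functions by zero to $\R^d$.

\medskip\noindent\textsl{First step: the interior.}
Let $\eta(\omega)$ be the exit time of a path $\omega$ from $\cO$, and put
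\[
G_\del(\omega):=e^{-\beta\eta(\omega)}h(\omega_{\eta(\omega)}),\qquad G_s(\omega):=g(\omega_s)\ind_{s<\eta(\omega)}.
\]
Then $G_\del\in\cA_T$ and $G_s\in\cA_{s\wedge T}$, while
\[
Hh(x)=\E[G_\del(X^x)],\qquad Rg(x)=\int_0^\infty e^{-\beta s}\,\E[G_s(X^x)]\,ds.
\]
The function $e^{-\beta s}(s\wedge T)^{-\nu}$ is integrable on $\R_+$ for every $\nu<1$. Taking $\nu=1/2$, we see from~\eqref{eq:order0} that $Hh$ and $Rg$ are locally Lipschitz in $\cO$.

Now assume (iii). Let $\phi$ be either $Hh$ or $Rg$, and let $\ell(x)$ be the corresponding right-hand side in~\eqref{eq:auto}, which converges absolutely by~\eqref{eq:moment}. Taking $\nu=(1+\alpha)/2$, we deduce from~\eqref{eq:order1} and Fubini's theorem that
\[
|\phi(y)-\phi(x)-(y-x)\cdot\ell(x)|\leq C_\beta\Bigl(\frac{|y-x|}{\delta(x)}\Bigr)^{1+\alpha},\qquad x,y\in\cO,
\]
where $C_\beta$ does not depend on $x$ or $y$. Thus $D\phi=\ell$. Moreover, each component of $\ell$ is a locally uniform limit of difference quotients of $\phi$, and so is continuous. Finally, the weights depend on $W$ only up to the required times, because $\zeta<\eta^x\wedge s$.

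\medskip\noindent\textsl{Second step: the boundary.}
We use the probabilistic form of Zaremba's cone argument. Let $z\in\del\cO$ and let $\Gamma$ be its exterior cone. As $t\downarrow0$, we have $\|X^z_t-z-\sigma(z)W_t\|_2=O(t)$. So $z+(X^z_t-z)/\sqrt t$ converges in law to the non-degenerate Gaussian vector $z+\sigma(z)W_1$. Since $\Gamma$ is open and stable under contraction towards $z$,
\[
\liminf_{t\downarrow0}\P(X^z_t\in\Gamma)\geq\P\bigl(z+\sigma(z)W_1\in\Gamma\bigr)>0.
\]
By Blumenthal's zero--one law, $X^z$ almost surely visits $\Gamma$ at arbitrarily small times.

Let $x\to z$ in $\bar\cO$. By~\eqref{eq:gronwall}, $\sup_{t\leq T}|X^x_t-X^z_t|\to0$ in probability. As $\Gamma$ is open and disjoint from $\cO$, it follows that $\eta^x\to0$, and then $X^x_{\eta^x}\to z$, in probability. Bounded convergence gives $Hh(x)\to h(z)=Hh(z)$ and $Rg(x)\to0=Rg(z)$.\qed

\end{document}
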